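\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bE}{\mathbf E}

\begin{document}
\title[Eisenstein series of arbitrary weight divided by eta]
{Congruences for Eisenstein series of arbitrary weight divided by the Dedekind eta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_{2r}(n)$ denote the coefficients of $E_{2r}(\tau)/\eta(\tau)$. Wang and Yang proved that $\ell^{2(r-1)m}$ divides $e_{2r}((\ell^{2m}n+1)/24)$ for every prime $\ell\ge5$ when $r\in\{2,3,4,5,7\}$. We extend this congruence to arbitrary $r$, replacing $2(r-1)$ by an explicit integer $S_\ell(r)$ that measures the $\ell$-adic distance from $2r$ to a short list of weights. This integer is positive for every $r$ if $\ell\in\{5,7\}$, and for infinitely many $r$ at every other prime. We prove that it is optimal for $\ell=5$ and all $r$, and for all large $\ell$ when $2r\equiv4,6,8,10$ or $14\pmod{\ell-1}$. In particular, the congruence of Wang and Yang holds at all primes for no further $r\ge2$.
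\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p(n)$ count the partitions of $n$. All our sequences are understood to vanish at arguments that are not nonnegative integers. Watson \cite{Watson} and Atkin \cite{Atkin} settled a corrected conjecture of Ramanujan by showing that, for $j\ge1$,
\begin{align}\label{ram}
p\left(\frac{\ell^jn+1}{24}\right)\equiv0
\begin{cases}\pmod{\ell^j}&\text{if }\ell=5,11,\\ \pmod{7^{\lfloor j/2\rfloor+1}}&\text{if }\ell=7.\end{cases}
\end{align}
These are statements about $1/\eta(\tau)$, where $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$ and $q=e^{2\pi i\tau}$.

In their work on moments of ranks and cranks, L.~Wang and Yang \cite{WY} were led to the numbers
\[
\sum_{n=0}^\infty e_{2r}(n)q^{n-1/24}:=\frac{E_{2r}(\tau)}{\eta(\tau)},\qquad
E_{2r}(\tau)=1-\frac{4r}{B_{2r}}\sum_{n=1}^\infty\sigma_{2r-1}(n)q^n.
\]
Thus $e_0(n)=p(n)$. Using a method of Ahlgren, Bringmann and Lovejoy \cite{ABL}, they proved that for every prime $\ell\ge5$ and every $m\ge1$,
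\begin{align}\label{WYcong}
e_{2r}\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^{2(r-1)m}},\qquad r\in\{2,3,4,5,7\}.
\end{align}

Williams \cite{Williams} refined \eqref{WYcong} and allowed odd powers of $\eta$ in the denominator. W.~Wang \cite{W1} treated eta-quotient multipliers. Both papers require a space of cusp forms to vanish, so they add no new $r$ to \eqref{WYcong}. For a general weakly holomorphic form, W.~Wang \cite{W2} showed that the best exponent on the progression modulo $\ell^j$ is linear in $j$ up to an eventually periodic error. His general lower bound for the rate of growth, valid when that rate is positive, gives at best a modulus $\ell^{2m-O(1)}$ in \eqref{WYcong}. His work develops Calegari's explanation of \eqref{ram} by slopes (see the appendix to \cite{FKO}).

The purpose of this paper is to find the exponent as an explicit function of the weight. Throughout, $\ell\ge5$ is prime, $h=(\ell-1)/2$, and $r=0$ or $r\ge2$. Let $v$ be the $\ell$-adic order, and let $D_r$ be the least positive integer with $D_rE_{2r}\in\Z[[q]]$. We study
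\[
\nu_\ell(r,m):=\min_n v\left(D_r\,e_{2r}\left(\frac{\ell^{2m}n+1}{24}\right)\right),\qquad m\ge1.
\]
Call an integer $k$ \emph{admissible} for $(\ell,r)$ if either $k\equiv2r\pmod{\ell-1}$ and $k\in\{4,6,8,10,14\}$, or $k+h\equiv2r\pmod{\ell-1}$ and $k$ appears in the following table.
\[
\begin{array}{c|cccccccc}
\ell\bmod24&1&5&7&11&13&17&19&23\\\hline
k&4,6,8,10,14&4,6,8,12&3,5,7,11&3,5,9&4,8&6&5&3
\end{array}
\]
Let $a$ be the largest integer such that at least $a$ admissible integers are $\ge a+2$. Define
\begin{align}\label{Sdef}
S_\ell(r):=\max_{k\text{ admissible}}\ \min\{a+v(2r-k),\ k-2\},
\end{align}
with $S_\ell(r)=0$ if nothing is admissible. For $\ell\ge29$ there is at most one admissible $k$, and then $a=1$. We prove that for all $\ell$, $r$, $m$ and $n$ (see Theorem \ref{main}),
\begin{align}\label{maincong}
D_r\,e_{2r}\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^{S_\ell(r)m}}.
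\end{align}
The choice $k=2r$ gives \eqref{WYcong}, and $r=0$ gives \eqref{ram} for $\ell=5,11$ and even $j$. The table also produces families outside the residue classes of the five original weights. For instance, $S_{47}(13)=1$. For the two smallest primes, \eqref{Sdef} reads
\begin{align}
S_5(r)&=\begin{cases}2+\min\{2,v(r-3)\}+\min\{4,v(r-4)\},&r\text{ even},\\
4+\sum_{i=4}^7\min\{2i-6,v(r-i)\},&r\text{ odd},\end{cases}\label{S5}\\
S_7(r)&=|K|+\sum_{k\in K}\min\{k-2-|K|,\ v(2r-k)\},\nonumber
\end{align}
where $K=\{6\},\{8,11,14\},\{7,10\}$ for $r\equiv0,1,2\pmod3$, respectively.

We also prove that the exponent cannot be improved, in the sense that
\begin{align}\label{sharp}
\nu_\ell(r,m)=S_\ell(r)m+O(1)\qquad(m\to\infty),
\end{align}
in two situations. The first is $\ell=5$ with $r$ arbitrary (see Theorem \ref{five}). It shows that the five values in \eqref{WYcong} are the only possible ones (see Corollary \ref{only}). The second is $\ell$ sufficiently large with $2r\equiv4,6,8,10$ or $14\pmod{\ell-1}$ (see Theorem \ref{large}). We do not prove \eqref{sharp} in the remaining cases, and \eqref{maincong} says nothing when there is no admissible weight.

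The proof compares the expansions of a form at the two cusps of $\Gamma_0(\ell)$ and then varies the weight. The use of the trace to level one is due to Serre \cite{Serre}, and the device of twisting the $U$-operator is Coleman's \cite{Coleman}. The shape of \eqref{Sdef} was suggested by the ghost conjecture of Bergdall and Pollack \cite{BP} (see also \cite{LTXZ}), but no result on that conjecture is used.

Section \ref{sec-U} sets up the interpolation. We prove \eqref{maincong} for $\ell\ge11$ in Section \ref{sec-11}, and for $\ell=5,7$ in Section \ref{sec-57}. The two cases of \eqref{sharp} occupy Sections \ref{sec-five} and \ref{sec-large}.

\section{The $U$-operator in varying weight}\label{sec-U}

\subsection{Modular forms and their expansions at two cusps}
Let $\chi=\left(\frac{\cdot}{\ell}\right)$. For $F=\sum c(n)q^{n/24}$ put $v(F)=\inf_nv(c(n))$ and
\[
UF=\sum c(\ell n)q^{n/24},\qquad VF=F(\ell\tau),\qquad F^\chi=\sum\chi(n)c(n)q^{n/24}.
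\]
The \emph{order} of a series always means its order in $q$. Write $\eta_\ell=V\eta$ and $u=\eta^\ell/\eta_\ell$. The form $u\equiv1\pmod\ell$ has weight $h$ and character $\chi$ on $\Gamma_0(\ell)$.

Fix $\ell$ and $r$. For $k\equiv2r\pmod h$, put $w=k-\frac12$. Put $\iota=1$ if $k\equiv2r\pmod{\ell-1}$, and $\iota=\ell$ otherwise. A \emph{form} of weight $w$ is a quotient $f/\eta^\iota$ (\emph{first kind}) or $f/\eta_\ell^\iota$ (\emph{second kind}), where $f$ is weakly holomorphic of even weight $w+\iota/2$ on $\Gamma_0(\ell)$ with rational coefficients. We say that $f/\eta^\iota$ has \emph{level one} if $f$ does.

The operator $U$ interchanges the two kinds. Indeed,
\[
U(f/\eta_\ell^\iota)=U(f)/\eta^\iota,\qquad U(f/\eta^\iota)=U(fZ^\iota)/\eta_\ell^\iota,
\]
where $Z=\eta(\ell^2\tau)/\eta(\tau)$ is modular on $\Gamma_0(\ell^2)$. Multiplication by $u^{\pm1}$ changes the weight by $\pm h$ and also interchanges the kinds, because $u/\eta^\ell=1/\eta_\ell$ and $u/\eta=(\eta\eta_\ell)^{\ell-1}/\eta_\ell^\ell$.

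For $F$ of weight $w$ define
\[
F^*(\tau):=(-i\ell\tau)^{-w}F\left(-\frac1{\ell\tau}\right),\qquad v^*(F):=v(F^*).
\]
Then $\eta^*=\eta_\ell$, $\eta_\ell^*=\ell^{-1/2}\eta$, $F^{**}=\ell^{-w}F$ and $v^*(uF)=v^*(F)+\frac12$. If $F$ has level one, then $F^*=\pm VF$. We have $v^*(F)\in\Z$ for the first kind and $v^*(F)\in\frac12+\Z$ for the second. We round estimates accordingly without comment.

The next lemma is classical; compare \cite[Section 2]{Garvan}. Its signs do not depend on $F$.

\begin{lemma}\label{cusps}
Let $F$ be a form of weight $w$.

$(1)$ If $F$ is of the first kind, then $(UF)^*=\pm\ell^{-1/2}F^\chi+\ell^{w-1}VF^*$.

$(2)$ If $F$ is of the second kind, then $UF\pm\ell^{w-1}F^*$ has level one.

$(3)$ In both cases, $v^*(UF)\ge\min\{v(F)-1,\ v^*(F)+w-1\}$.
\end{lemma}

\begin{proof}
Replace $\tau$ by $-1/(\ell\tau)$ in $UF=\ell^{-1}\sum_{b\bmod\ell}F((\tau+24b)/\ell)$. The term $b=0$ contributes $\ell^{w-1}VF^*$ to $(UF)^*$. For $\ell\nmid b$, choose $b'$ with $576bb'\equiv-1\pmod\ell$. The argument of $F$ is then the image of $\tau+24b'/\ell$ under
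\[
\begin{pmatrix}24b&-(1+576bb')/\ell\\ \ell&-24b'\end{pmatrix}\in\Gamma_0(\ell).
\]
The eta multiplier of this matrix is $\chi(-24b')e^{-\pi i\ell/4}$. Since $\iota$ is odd, the sum over $b'$ is a quadratic Gauss sum. This gives (1) up to a root of unity, which is $\pm1$ because all coefficients are real.

If $f$ has even weight $\kappa$ on $\Gamma_0(\ell)$, then $Uf+(-1)^{\kappa/2}\ell^{\kappa-1}f^*$ has level one \cite[Lemma 7]{AL}. Division by $\eta^\iota$ gives (2). If $H$ is the form in (2), then $(UF)^*=\pm VH\pm\ell^{-1}F$. Together with (1), this proves (3).
\end{proof}

Write $A=\ell^{2-k}U^2$. By the lemma, for each $F$ of the first kind there is a form $H$ of level one such that
\begin{gather}
AF=H\pm\ell^{1/2}(UF)^*=H\pm F^\chi\pm\ell^{k-1}VF^*,\label{A1}\\
UAF=UH\pm\ell^{k-1}F^*,\qquad \ell^{k-1}(AF)^*=\pm\ell^{k-1}VH\pm UF.\label{A2}
\end{gather}

\begin{lemma}\label{adm}
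Suppose that $k$ is admissible.

$(1)$ If $H$ has weight $w$ and level one, then $v(H)$ equals the value of $v$ on its principal part.

$(2)$ If $F$ is of the second kind, of weight $w$ and of order $\ge-\frac1{24}$, then $v(UF)\ge v^*(F)+k-\frac32$.
\end{lemma}

\begin{proof}
Let $\delta=\dim M_{w+\iota/2}(\SL_2(\Z))$. By the dimension formula, $k$ is admissible exactly when $k\ge3$ and $\delta\le\lceil\iota/24\rceil$. The weakly holomorphic forms of weight $w+\iota/2$ on $\SL_2(\Z)$ have an integral basis $q^n+O(q^{n+1})$, $n<\delta$. This proves (1). In (2) the series $UF$ has no principal part, so we apply (1) to the form in Lemma \ref{cusps}(2).
\end{proof}

\subsection{The general congruence and interpolation}
Our main result is the following.

\begin{theorem}\label{main}
Let $\ell\ge5$ be prime, and let $r=0$ or $r\ge2$. Then $\nu_\ell(r,m)\ge S_\ell(r)m$ for every $m\ge1$.
\end{theorem}

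We may assume that an admissible $k$ exists. Fix one that attains the maximum in \eqref{Sdef}, and put
\[
S=S_\ell(r),\qquad s=(2r-k)/h,\qquad t=S-a.
\]
Then $t\ge0$, $\ell^t\mid s$ and $S\le k-2$. Unless stated otherwise, forms have weight $w=k-\frac12$. For $j\in\Z$ define
\[
U_jF:=u^{-j}U(u^jF)=U(\varepsilon^jF),\qquad \varepsilon:=u/Vu=1+\ell z,\quad z\in q\Z[[q]].
\]
Thus $U_0=U$. Lemma \ref{cusps}(3) becomes
\begin{align}\label{one}
v^*(U_jF)\ge\min\{v(F)-1-j/2,\ v^*(F)+w+jh-1\}.
\end{align}

For a sequence $(F_j)_{j\ge0}$ put $\nabla^n(F_j)=\sum_{j=0}^n(-1)^{n-j}\binom njF_j$. Call the sequence \emph{regular} if $v(\nabla^n(F_j))\ge n$ for all $n\ge0$. It then extends $\ell$-adically continuously to $\Z$, and
\begin{align}\label{newton}
F_s=\sum_{n\ge0}\binom sn\nabla^n(F_j),\qquad v\left(\binom sn\right)\ge v(s)-v(n)\quad(n\ge1).
\end{align}
Shifts and products of regular sequences are regular, and $(\varepsilon^j)$ is regular. Hence $(U_jF_j)$ is regular whenever $(F_j)$ is.

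For $j\ge0$ consider the Eisenstein series
\[
\cG_j=\frac12L(1-k-jh,\chi^{j-s})+\sum_{n\ge1}\sum_{d\mid n}\chi^{j-s}(d)d^{k+jh-1}q^n,
\]
where an even power of $\chi$ is the principal character modulo $\ell$. If $(\ell-1)\mid2r$, divide $\cG_j$ by its constant term. With this normalization every coefficient is an Iwasawa function of the weight \cite[\S4]{Serre}, so $(\cG_j)$ is regular. Moreover $U\cG_j=\cG_j$.

For $r\ge2$ we have $\cG_s=\bE-\ell^{2r-1}V\bE$, where $\bE$ is an $\ell$-adic unit times $D_rE_{2r}$. For $r=0$ we have $\cG_s=1$, and we put $\bE=1$. Define
\[
\Phi_j=\frac{\cG_j}{u^j\eta},\qquad\widehat\Phi_j=\frac{\cG_j}{u^j\eta_\ell},\qquad\Phi=\frac{\bE}{u^s\eta}=\Phi_s+R.
\]
Here $R=\ell^{2r-1}V\bE/(u^s\eta)$ for $r\ge2$, and $R=0$ for $r=0$. The forms $\Phi$ and $\Phi_j$ are of the first kind if $s$ is even, and of the second kind if $s$ is odd. We have
\begin{align}\label{fix}
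\Phi_j=U_j\widehat\Phi_j,\qquad\nu_\ell(r,m)=v(U_s^{2m}\Phi).
\end{align}

\section{Congruences for $e_{2r}(n)$ modulo powers of $\ell\ge11$}\label{sec-11}

Let $\ell\ge11$. The table shows that $a\le2$. It also shows that $a=2$ exactly when one of the following pairs $(k',k'+h)$ is admissible: $(5,10)$ or $(9,14)$ for $\ell=11$; $(4,10)$ or $(8,14)$ for $\ell=13$; $(6,14)$ for $\ell=17$; $(5,14)$ for $\ell=19$. If $a=S=2$, we choose $k=k'$. There are then three cases:
\begin{enumerate}
\item[(A)] $a=1$;
\item[(B)] $a=2$, $k\ge4$, and $k+h$ is admissible;
\item[(C)] $a=2$, $k\in\{10,14\}$, $k-h\ge4$ is admissible, $t\ge1$, and $s$ is even.
\end{enumerate}

Let $\cM(x,y)$ consist of the forms $F$ of the first kind and of order $\ge-\frac1{24}$ with $v(F)\ge x$ and $v^*(F)\ge y$. Put $\rho(0)=a+1$ and $\rho(x)=3+\lfloor2x/3\rfloor$ for $x\ge1$. With bars denoting $\ell$-adic closure, define
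\begin{gather*}
\cC=\overline{\sum_{x\ge0}\cM(x,-\rho(x))},\qquad
\cN=\overline{\sum_{x\ge0}\cM(x,-2k-x)},\qquad \widehat L=\overline{L+\ell^{k-2}\cN},\\
L=\begin{cases}\cM(0,1-k)&\text{in (A) and (B)},\\ \{F\in\cM(0,2-k):UF\equiv0\ (\mathrm{mod}\ \ell)\}&\text{in (C)}.\end{cases}
\end{gather*}
For $x\le k-3$ we have $\rho(x)\le k-1$, and $\rho(x)\le k-2$ in (C). For $x\ge k-2$ we have $\cM(x,-\rho(x))\subset\ell^{k-2}\cN$. Therefore $\cC\subset\widehat L$ in (A) and (B). In (C), an element $F\in\cC$ lies in $\widehat L$ if $UF\equiv0\pmod\ell$.

Lemma \ref{adm}(2), applied to $u^{\pm1}F$ at the admissible weight $k\pm h$, gives
\begin{align}
v(U_1F)&\ge h&&\text{for $F\in L$ in (B)},\label{B}\\
v(U_{-1}F)&\ge k-h-3\ge1&&\text{for $F\in\cM(0,-1)$ in (C)}.\label{C}
\end{align}
All the $U_j$ agree modulo $\ell$. Hence $v(U_jF)\ge a-1$ for all $j$ and all $F\in\widehat L$. Also, in (C), an element of $\cC$ lies in $\widehat L$ as soon as it is congruent modulo $\ell$ to an element of $\cM(0,-1)$.

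\begin{prop}\label{stable}
We have $U_s^2\widehat L\subset\ell^S\widehat L$.
\end{prop}

\begin{proof}
Applying \eqref{one} twice, we find for $j\ge0$ that
\begin{align}\label{two}
v^*(U_j^2F)\ge\min\{v(U_jF)-1-j/2,\ v(F)-j/2,\ v^*(F)+2k-3+2jh\}.
\end{align}
For $F\in L$ this is at least $a-2-j/2$.

\emph{Step 1: $AL\subset L$.} Let $F\in L$. Lemma \ref{cusps}(1) gives $v^*(UF)\ge-\frac12$, so $v(U^2F)\ge k-2$ by Lemma \ref{adm}(2). With \eqref{two}, we obtain $AF\in\cM(0,a-k)$. This settles (A) and (B).

In (C) we have $\ell^{k-1}F^*\equiv0\pmod\ell$. By Lemma \ref{adm}(1), the form $H$ in \eqref{A1} is congruent to a multiple of $E_k/\eta\in\cM(0,-1)$. Hence $UAF\equiv0\pmod\ell$ by \eqref{A2} and \eqref{C}.

\emph{Step 2: $F':=\ell^{-S}(U_s^2-U^2)F\in\widehat L$ for $F\in L$.} We first check that $v(\nabla^n(U_j^2F))\ge\max\{n,a\}$ for $n\ge1$. Only $n=1$, $a=2$ needs attention, and in (B) it follows from \eqref{B} and Step 1. In (C), put $G_n=\nabla^n(U_jF)$. Then $v^*(G_n)\ge-1-n/2$ by \eqref{one}, so
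\begin{align}\label{Gn}
v(UG_n)\ge\max\{n,\ k-\tfrac52-\tfrac n2\}\ge3+v(n).
\end{align}
Since $\ell\mid U_1F$, we get $U_1^2F\equiv UU_1F=U^2F+UG_1\equiv0\pmod{\ell^2}$, as required.

By \eqref{newton} and \eqref{two}, $F'$ is a sum over $n\ge1$ of elements of
\begin{align}\label{terms}
\cM\big(x_n,\ -2-\lfloor n/2\rfloor-v(n)\big),\qquad x_n=\max\{n-a,0\}-v(n).
\end{align}
We have $x_n\ge0$ and $2+\lfloor n/2\rfloor+v(n)\le\rho(x_n)$. This is immediate if $\ell\nmid n$. Otherwise it follows from $n\ge11v(n)$ for odd $n$ and $n\ge22v(n)$ for even $n$. Thus $F'\in\cC$, which settles (A) and (B).

In (C), put $P=U_s-U$ and $G=UF$. Then $\ell^SF'=PG+UPF+P^2F$ and $S=t+2$. We have $v(P^2F)\ge2t+2>S$, and $v(UPF)>S$ by \eqref{Gn}. Now $\varepsilon^s-1\equiv s(1-\varepsilon^{-1})\pmod{\ell^{t+2}}$, while $\ell\mid G$ and $\ell^3\mid UG$. It follows that
\[
F'\equiv-s\ell^{-t}\cdot\ell^{-2}U_{-1}G\pmod\ell.
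\]
Here $v(U_{-1}G)\ge2$, and $v^*(U_{-1}G)\ge1$ by \eqref{one}. So $\ell^{-2}U_{-1}G\in\cM(0,-1)$, and $F'\in\widehat L$.

\emph{Step 3: $U_s^2\cN\subset\widehat L$.} Let $F\in\cM(x,-2k-x)$. By \eqref{two}, the $n$-th difference of the regular sequence $(U_{x+1+j}^2F)_{j\ge0}$ lies in $\cM(n,-\frac32-\frac n2)\subset\cC$. For $n=0$ it lies in $\cM(0,-1)$. Apply \eqref{newton} with $s-x-1$ in place of $s$.

Since $S\le k-2$, the three steps prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\ell\ge11$]
We have $v^*(\widehat\Phi_j)=v^*(\Phi_j)+\frac12$. So \eqref{one} and \eqref{fix} force $v^*(\Phi_j)\ge-1-j/2$. If $r\ge2$, then $v(R)\ge2r-1$, $v^*(R)\ge-1-s/2$ and $-2\le s\le(2r-3)/5$.

Let $s$ be even. Then $\Phi_0\in\cM(0,-1)$. Moreover, $R$ and the forms $\nabla^n(\Phi_j)\in\cM(n,-1-\lfloor n/2\rfloor)$, $n\ge1$, lie in $\ell\cC$. Hence
\begin{align}\label{PhiC}
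\Phi\in\Phi_0+\ell\cC\subset\widehat L,
\end{align}
and Proposition \ref{stable} finishes the proof.

Let $s$ be odd, so that we are in (A) or (B). Now $v^*(\Phi_0)\ge-\frac12$, and therefore
\[
U\Phi_0\in\cM(k-2,-1)=\ell^{k-2}L.
\]
By \eqref{one}, $\nabla^n(U_j\Phi_j)\in\cM(n,-1-\lfloor n/2\rfloor)$. As in \eqref{terms}, this gives $U_s\Phi_s-U\Phi_0\in\ell^{t+1}\cC$. For $r\ge2$, both $v(U_sR)\ge2r-1$ and $v^*(U_sR)\ge2r-\frac52-\frac s2$ are at least $v(s)+1\ge t+1$. Thus $U_s\Phi\in\ell^{t+1}\widehat L$, and
\[
v(U_s^{2m}\Phi)\ge(t+1)+(m-1)S+(a-1)=mS.\qedhere
\]
\end{proof}

\section{Congruences for $e_{2r}(n)$ modulo powers of $5$ and $7$}\label{sec-57}

\subsection{Representations by a hauptmodul}
Let $\ell\in\{5,7\}$, $\mu=12/(\ell^2-1)$, $\gamma=(\ell+1)\mu$ and $Y=(\eta_\ell/\eta)^{2\gamma}$. We use the following form $\cE$ of weight $4\mu$ and integer $0\le c<h$:
\begin{align*}
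\ell=5:&\quad\cE=\tfrac14(5VE_2-E_2),&\cE^2&=u^2(1+22Y+125Y^2),&c&\equiv r\pmod2;\\
\ell=7:&\quad\cE=\textstyle\sum_{x,y\in\Z}q^{x^2+xy+2y^2},&\cE^3&=u(1+13Y+49Y^2),&c&\equiv2r\pmod3.
\end{align*}
Let $B=u^{n_0}\cE^c$ have weight $k$, and put $\phi_j=BY^j/\eta$ and $\psi_j=BY^j/\eta_\ell$. The only zeros of $u^sB$ in the upper half plane are those forced by its weight $2r$. Hence every form of order $\ge-\frac1{24}$ is a finite combination of the $\phi_j$ ($j\ge0$) or of the $\psi_j$ ($j\ge1$).

For a combination $F$ of the $\phi_j$ or of the $\psi_j$, with coordinates $x_j$, define
\[
v_\mu(F):=\min_j\{v(x_j)-\mu(j-1)\}.
\]
The \emph{tail} of $F$ is the sum of its terms with $j\ge2$. Put
\[
b_1=\mu(\ell-1+2c)-\tfrac32,\qquad b_2=b_1+\tfrac12.
\]
The table gives $a=2+2c$ for $\ell=5$ and $a=1+c$ for $\ell=7$. Therefore
\[
a=b_1+b_2+\tfrac12=\lceil b_1\rceil+\lceil b_2\rceil.
\]
The following estimate is of the type found in \cite{Watson,Garvan,WY}. We need it uniformly in the weight.

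\begin{lemma}\label{watson}
For $n\in\Z$ and $i,j\ge0$, let $x$ be the coordinate of $U_n\phi_j$ at $\psi_i$, or of $U_n\psi_j$ at $\phi_i$. Let $b=b_1$ or $b_2$ accordingly. Then $v(x)\ge b+\ell\mu(i-1)-\mu(j-1)$.
\end{lemma}

\begin{proof}
Give $\Q(Y)$ the Gauss valuation with $v(Y)=-\ell\mu$, and extend it to an algebraic closure. Let a prime denote the substitution $\tau\mapsto(\tau+e)/\ell$, where $e\in\Z$. Watson's modular equations \cite{Watson} say that $X=Z'$ satisfies, respectively,
\begin{align*}
X^5&=(25X^4+25X^3+15X^2+5X+1)Y,\\
X^7&=(343X^6+343X^5+147X^4+49X^3+21X^2+7X+1)Y^2\\
&\qquad+(49X^6+35X^5+7X^4)Y.
\end{align*}
The Newton polygons give $v(Z')=-\frac12$. From $Y\cdot VY=Z^{2\gamma}$ and $\varepsilon=ZY^{-1/(2\mu)}$ we get $v(Y')=-\mu$ and $v(\varepsilon')=0$. The formula for $\cE^h$ then gives $v((\cE/V\cE)')=2\mu$.

Now $U_n\psi_j/\phi_0$ is the average over $e\bmod\ell$ of $(Y^j\varepsilon^nB/VB)'$. Its Gauss valuation is thus at least $2\mu c-\mu j-1$. For $U_n\phi_j/\psi_0$ there is an extra factor $Z'$. These are the stated bounds.
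\end{proof}

Put $T=\ell^{-t}(U_s-U)$. The next lemma uses only that $\ell^t\mid s$.

\begin{lemma}\label{shape}
Let $F$ be a combination of the $\phi_j$ $(j\ge0)$ or of the $\psi_j$ $(j\ge1)$, and let $b=b_1$ or $b_2$ accordingly. Then $U_nF$ and $TF$ have no term of index $0$. For each of them, the first coordinate $x$ and the tail $F'$ satisfy
\[
v(x)\ge v_\mu(F)+b,\qquad v_\mu(F')\ge v_\mu(F)+b+\tfrac32.
\]
\end{lemma}

\begin{proof}
Both series have positive order. For $U_n$ the bounds follow from Lemma \ref{watson}, as $(\ell-1)\mu$ is $2$ or $\frac32$.

Each matrix entry of $U_n$ is a regular sequence in $n$. Let $M$ be its bound in Lemma \ref{watson}. By \eqref{newton}, the corresponding entry of $T$ has valuation at least
\begin{align}\label{loss}
\min_{n\ge1}\big(\max\{n,M\}-v(n)\big)\ge\max\big\{\min\{M,\ell-1\},\ M-M/\ell\big\}.
\end{align}
For $i=1$ we have $M\le2$, and nothing is lost. For $i=2$ we have $M\le\frac92$, so the loss is at most $\frac12$ if $\ell=5$ and zero if $\ell=7$. For $i\ge3$ the loss is at most $\mu i$, and $(\ell-1)\mu(i-1)-\mu i\ge\frac32$.
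\end{proof}

\begin{lemma}\label{eis}
We have $v_\mu(\Phi)\ge\mu$, and $v_\mu(\Phi_j)\ge\mu$ for $j\ge0$. If $s$ is an odd multiple of $\ell$, then $v_\mu(\Phi-\Phi_0)\ge v(s)+1$.
\end{lemma}

\begin{proof}
Let $j\ge0$ or $j=s$. The forms $\Phi_j$ and $\widehat\Phi_j$ have the same coordinates $x_i$. By \eqref{fix} and Lemma \ref{watson},
\[
v(x_i)\ge v_\mu(\Phi_j)+b_2+\ell\mu(i-1).
\]
Since $b_2>0$, the minimum defining $v_\mu(\Phi_j)$ occurs at $i=0$. So it is at least $\mu$.

Every coordinate of $\Phi_s-\Phi_0$ has valuation at least $v(s)+1$. By \eqref{loss}, the $i$-th one has valuation at least $v(s)+(\ell-1)\mu(i-1)$ for $i\ge2$. Hence $v_\mu(\Phi_s-\Phi_0)\ge v(s)+1$.

Finally, let $r\ge2$. As $V\bE$ is holomorphic at $0$, the form $R$ involves only $\phi_j$ with $\mu j\le r/2$. Thus $v_\mu(R)\ge\frac32r-1$. If $s$ is an odd multiple of $\ell$, then $\ell\le s\le r$, and this bound exceeds $v(s)+1$.
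\end{proof}

\subsection{Congruences near an admissible weight}
If $t\ge1$, then $k>a+2$, and the table shows that $k\ge a+4$. We assume $k\ge a+4$ in the next lemma and proposition.

Write $f_j$ for the basis of the first kind and $g_j$ for the other. Let $b$ and $b'$ be their respective constants in Lemma \ref{watson}. Thus $(f,g,b,b')$ is $(\phi,\psi,b_1,b_2)$ for even $s$, and $(\psi,\phi,b_2,b_1)$ for odd $s$. Put $\beta=\lceil b\rceil$.

Let $d+1=n_0/(2\mu)$ be the order of $B$ at $0$. Then $d\ge2$, and
\begin{align}\label{Bstar}
k=(\ell-1)\mu(d+1)+4\mu c,\qquad B^*=\pm\ell^{\mu(d+1-2c)}BY^{d+1},\qquad Y^*=\ell^{-\gamma}Y^{-1}.
\end{align}
Let $\Pi$ be the projection onto the $g_i$ with $i\le d$. Put $A_1=\ell^{2-k}U\Pi U$ and $A_2=A-A_1$.

\begin{lemma}\label{classical}
$(1)$ For $1\le i\le d$, and also for $i=0$ if $g=\phi$, the form $Ug_i$ is a multiple of $f_{d+1-i}$ with $v_\mu(Ug_i)=k-\frac52-b-\ell\mu(i-1)$.

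$(2)$ On the span of $f_1,\dots,f_d$ we have $A=A_1$ and $A^2=\pm1$. For $1\le j\le d$ we have $v_\mu(UAf_j)=k-2-b'-\ell\mu(j-1)$.

$(3)$ For every combination $F$ of the $f_j$ $(j\ge0)$, we have $v_\mu(A_1F)\ge v_\mu(F)-\frac12$. Also $A_2F=UG$ with $v_\mu(G)\ge v_\mu(F)-b'+(\ell-1)\mu-\frac12$. In particular, $v_\mu(A_2F)\ge v_\mu(F)+1$.
\end{lemma}

\begin{proof}
In (1), both $Ug_i$ and $g_i^*$ have positive order. So $Ug_i=\pm\ell^{w-1}g_i^*$ by Lemmas \ref{cusps}(2) and \ref{adm}(1). Now use \eqref{Bstar}.

The span in (2) consists of the $F$ for which $F$ and $F^*$ have positive order. For these $F$ we have $H=0$ in \eqref{A1}, and $(UF)^*$ has positive order, so $\Pi UF=UF$. By \eqref{A2}, $A$ preserves the span, and
\[
\ell^{k-1}(A^2F)^*=\pm UAF=\pm\ell^{k-1}F^*.
\]
With \eqref{Bstar}, this proves (2).

The $i$-th coordinate of $UF$ has valuation at least $v_\mu(F)+b+\ell\mu(i-1)$. Together with (1), this bounds $A_1F$. For $G=\ell^{2-k}(1-\Pi)UF$ it gives $v_\mu(G)\ge v_\mu(F)+b+(\ell-1)\mu d-k+2$, which is the stated bound by \eqref{Bstar}.
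\end{proof}

In this section and the next, $L$ and $\cC$ denote the following sets of forms of the first kind and of order $\ge-\frac1{24}$:
\begin{align*}
L&=\{F:\ v_\mu(A^nF)\ge\mu-1\text{ and }v_\mu(UA^nF)\ge\beta\text{ for all }n\ge0\},\\
\cC&=\Z_{(\ell)}f_1+\{F:\ v_\mu(F)\ge\mu\}.
\end{align*}

\begin{prop}\label{stable57}
We have $\cC\subset L$ and $(U_s^2-U^2)L\subset\ell^S\cC$ if $t\ge1$. Consequently $U_s^2L\subset\ell^SL$ in that case.
\end{prop}

\begin{proof}
Lemmas \ref{shape} and \ref{classical} show that $f_1\in L$. Let $v_\mu(F)\ge\mu$, and write
\[
A^nF=A_2^nF+\sum_{i=0}^{n-1}A^iA_1A_2^{n-1-i}F.
\]
By Lemma \ref{classical}, each term is $F'$, $\pm A_1F'$ or $\pm AA_1F'$ for some $F'$ with $v_\mu(F')\ge\mu$. On these three forms $v_\mu$ is at least $\mu$, $\mu-\frac12$ and $\mu-1$, respectively. Since $b\in\frac12\Z$ and $\mu-\frac12\ge-\frac14$, Lemma \ref{shape} gives $v_\mu\ge\beta$ on $UF'$ and $UA_1F'$. The same holds for $UAA_1F'=\pm\Pi UF'$. Thus $\cC\subset L$.

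For $F\in L$, write $TF=xg_1+G'$ with $G'$ the tail. Then
\begin{align}\label{four}
\ell^{-t}(U_s^2-U^2)F=T(UF)+T(\ell^tTF)+UG'+xUg_1.
\end{align}
On $UF$, $\ell^tTF$ and $G'$ we have $v_\mu\ge b$. Since $b+b'=a-\frac12$, Lemma \ref{shape} puts the first three terms in $\ell^a\cC$. Finally $v(x)\ge b-\frac12$ by rounding, so $v_\mu(xUg_1)\ge k-3\ge a+1$. The last assertion follows from $AL\subset L$ and $S\le k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\ell=5,7$]
If $v_\mu(F)\ge0$, then Lemma \ref{shape} gives $v_\mu(U_s^2F)\ge\lceil b_1\rceil+\lceil b_2\rceil=a$. With Lemma \ref{eis}, this settles the case $t=0$.

Let $t\ge1$. If $s$ is even, then $\Phi\in\cC$, and Proposition \ref{stable57} applies. If $s$ is odd, then $\beta\ge1$ and $U\Phi_0=\ell^{k-2}A\widehat\Phi_0$. So Lemma \ref{classical}(3) gives
\begin{align}\label{UPhi}
v_\mu(U\Phi_0)\ge k-\tfrac52+\mu.
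\end{align}
By Lemmas \ref{shape} and \ref{eis},
\begin{align}\label{odd}
U_s\Phi=U\Phi_0+\ell^tT\Phi_0+U_s(\Phi-\Phi_0)\in\ell^{S-\beta}\cC.
\end{align}
Hence $U_s^{2m-1}\Phi\in\ell^{mS-\beta}L$. It remains to note that $v_\mu\ge\beta$ on $U_sF=UF+\ell^tTF$ for every $F\in L$.
\end{proof}

\section{The exact exponent for $\ell=5$}\label{sec-five}

\begin{theorem}\label{five}
For $r=0$ and every $r\ge2$, we have $\nu_5(r,m)=S_5(r)m+O_r(1)$. The error term is zero if each minimum in \eqref{S5} is smaller than its first entry.
\end{theorem}

Since $S_5(6)=2$ and $S_5(r)\le12$ for all $r$, this has the following consequence.

\begin{corollary}\label{only}
Let $r\ge2$ and $r\notin\{2,3,4,5,7\}$. Then the congruence in \eqref{WYcong} fails for $\ell=5$ and all large $m$, even after multiplication by a fixed nonzero integer.
\end{corollary}

We keep the notation of Section \ref{sec-57}. Now $\mu=\frac12$, $\beta=\lceil b_1\rceil=b_2=c+1$ and $a=2\beta$. Split the admissible weights $\ge a+4$ according to the parity of $s$:
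\[
(K_1,K_2)=(\{6\},\{8\})\ \text{ if }c=0,\qquad(K_1,K_2)=(\{8,12\},\{10,14\})\ \text{ if }c=1.
\]
The weights in $K_1$ are those with $s$ odd. Put $K_3=K_1$.

\begin{lemma}\label{units}
Let $m_1(n),m_2(n),m_3(n)$ be the first coordinates of $U_n\phi_1$, $U_n\psi_1$, $U_n\Phi_n$. If $k+2n$ is not congruent modulo $5$ to an element of $K_i$, then $v(m_i(n))=\beta$. If $k\in K_i$ and $5\mid n$, then $v(m_i(n)-m_i(0))=\beta+v(n)$.
\end{lemma}

\begin{proof}
The number $m_i(n)$ depends only on $c$ and the weight $k+2n$. It is regular in $n$ and divisible by $5^\beta$. So $5^{-\beta}m_i$ is congruent modulo $5$ to a polynomial of degree at most $\beta=|K_i|$. This polynomial vanishes at the weights in $K_i$, by Lemma \ref{classical}(1) and \eqref{UPhi}.

It is not the zero polynomial. For $c=0$ and weight $0$, the three numbers are $140$, $315$ and $p(4)=5$. For $c=1$ and weight $6$, we have $m_1=-25$, $m_2=25$ and $v(m_3)=v(e_6(4))=v(690475)=2$. Hence its zeros are exactly those listed, and they are simple. Both assertions follow from \eqref{newton}, since $j-v(j)>\beta$ for $j>\beta$.
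\end{proof}

Suppose now that $t\ge1$. For $F\in L$, let $\xi(F)\in\mathbb F_5$ be the reduction of the first coordinate of $5^{-\beta}UF$, and put $\Xi(F)=(\xi(F),\xi(AF))$. Call $F$ \emph{negligible} if $v_\mu(F)\ge1+\beta-b$. By Lemmas \ref{shape} and \ref{classical}(3), $\Xi$ vanishes on negligible forms. By Lemmas \ref{units} and \ref{classical}(2),
\[
\Xi(f_1)=(\xi_0,0),\qquad\xi_0\ne0.
\]
Let $5^\beta\sigma$ be the first coordinate of $Tg_1$, and put $\theta=5^{k-2-S}$. If $\theta\ne1$, then $t=v(s)$, and $\sigma$ is a unit by Lemma \ref{units}.

\begin{lemma}\label{rec}
Let $F\in L$ with $\Xi(F)=(x,y)$. Suppose that $t\ge2$ or $v_\mu(F)\ge0$. Then $5^{-S}U_s^2F=\theta AF+\sigma xf_1$ up to a negligible form, and
\[
\Xi(5^{-S}U_s^2F)=(\sigma\xi_0x+\theta y,\ \pm\theta x).
\]
\end{lemma}

\begin{proof}
We return to \eqref{four}. On the tail of $UF$, on $5^tTF$ and on $G'$ we now have $v_\mu\ge b+1$. Their contributions are therefore $5^a$ times negligible forms. So is the last term, because $k\ge a+4$, and $k\ge a+6$ when $b\ne\beta$. The first term of $UF$ contributes $5^a\sigma xf_1$ and a tail with $v_\mu\ge\beta+b'+\frac32=a+1+\beta-b$. This proves the first claim.

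For the second we need $\xi(A^2F)=\pm\xi(F)$. We have $UA^2F=\pm\Pi UF+UAA_2F$. By Lemmas \ref{classical}(3) and \ref{shape}, $A_2F$ is an integral multiple of $5f_1$ plus a negligible form. Hence $\xi(AA_2F)=0$.
\end{proof}

Here $x$ in $\sigma xf_1$ stands for the first coordinate of $5^{-\beta}UF$ before reduction.

\begin{proof}[Proof of Theorem \ref{five}]
\emph{Case 1: $t=0$.} Lemma \ref{units} gives $v(m_i(s))=\beta$ for $i=1,2,3$. By Lemma \ref{shape} and induction on $n\ge1$, the first coordinate of $U_s^n\Phi$ has valuation $n\beta$, and its tail has $v_\mu\ge n\beta+1$. So $\nu_5(r,m)=am$.

\emph{Case 2: $t\ge1$ and $s$ even.} Lemma \ref{units} gives $\xi(\Phi)\ne0$. If $\theta\ne1$, then Lemma \ref{rec} shows inductively that $5^{-mS}U_s^{2m}\Phi$ has $v_\mu\ge0$, has $\xi\ne0$, and has a unit first coordinate for $m\ge1$. So $\nu_5(r,m)=Sm$.

If $\theta=1$, then $t\ge2$ and the linear map in Lemma \ref{rec} is invertible. Starting from any $F\in L$ with $\Xi(F)\ne0$, the value of $\xi$ cannot vanish at two consecutive steps. Since $v(U_s^nF)$ is nondecreasing in $n$, we obtain
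\begin{align}\label{growth}
v(U_s^{2m}F)=Sm+O(1)\qquad(F\in L,\ \Xi(F)\ne0).
\end{align}
This argument is valid for either parity of $s$. Here we apply it to $\Phi$.

\emph{Case 3: $t\ge1$ and $s$ odd.} Now $b=\beta$. Put $t'=v(s)$ and $J=5^{2-k}U\Phi_0$, so that $v_\mu(J)\ge0$ by \eqref{UPhi}. Use the decomposition in \eqref{odd} with $t'$ in place of $t$. Lemmas \ref{shape}, \ref{eis} and \ref{units} give
\[
U_s\Phi=5^{k-2}J+5^{t'+\beta}F_0,
\]
where $F_0$ is a unit multiple of $f_1$ plus a negligible form.

If $\theta\ne1$, then $t'=t$ and $5^{k-2-t-\beta}J$ is negligible. As in Case 2, $5^{\beta-mS}U_s^{2m-1}\Phi$ has $v_\mu\ge0$ and $\xi\ne0$. One more application of $U_s=U+5^tT$ gives $\nu_5(r,m)=Sm$.

Let $\theta=1$. Lemma \ref{shape} gives $(U_s^2-U^2)J\in5^{t'+a}\cC$. Hence, by Lemma \ref{rec},
\begin{align}\label{third}
5^{2-k}U_s^3\Phi=U^2J+5^{t'+\beta}F_1,\qquad F_1\in L,\quad\xi(AF_1)\ne0.
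\end{align}
To identify $U^2J$, put $\widetilde E=\sum_{n\ge1}\sum_{e\mid n}\chi(n/e)e^{k-1}q^n$. Before any division by its constant term, $\cG_0$ satisfies the standard relation $\cG_0^*=\pm5^{-1/2}\widetilde E$. Lemmas \ref{cusps}(2) and \ref{adm}(1) give $U\Phi_0=\pm5^{w-1}\Phi_0^*$. So $J$ is a multiple of $\widetilde E/\eta_5$, and a unit multiple if $c=1$. Since $U\widetilde E=5^{k-1}\widetilde E$, the form $U^2J$ is a multiple of $U(\widetilde E/\eta)$.

We have $v_\mu(\widetilde E/\eta)\ge0$. For $k=8,12$ this follows from $v_\mu(J)\ge0$. For $k=6$ we have $\widetilde E/\eta=\phi_1+40\phi_2+335\phi_3$. The first coordinate of $U(\widetilde E/\eta)$ is
\[
1+2^{k-1}+3^{k-1}+4^{k-1}=1300,\ 18700,\ 4373500\qquad(k=6,8,12),
\]
with valuations $2,2,3$. By Lemma \ref{watson}, $U(\widetilde E/\eta)$ is therefore proportional to $F_2=f_1+5xf_2+F'$, with $x\in\Z_{(5)}$ and $F'$ negligible. Lemmas \ref{shape} and \ref{classical}(2) give $\Xi(5f_2)=0$. Thus $\Xi(F_2)=(\xi_0,0)$, which is independent of $\Xi(F_1)$. After division by a suitable power of $5$, the form \eqref{third} lies in $L$ and has $\Xi\ne0$. Now apply \eqref{growth}.
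\end{proof}

\section{The exact exponent for large primes}\label{sec-large}

\begin{theorem}\label{large}
There is an absolute constant $\ell_0$ with the following property. Let $\ell\ge\ell_0$, $k\in\{4,6,8,10,14\}$ and $2r\equiv k\pmod{\ell-1}$. Then
\[
\nu_\ell(r,m)=m\min\{1+v(2r-k),\ k-2\}
\]
for at least one of any two consecutive values of $m$. If $v(2r-k)\ne k-3$, this holds for every $m\ge1$.
\end{theorem}

From now on $\ell$ is large, congruences are modulo $\ell$ unless otherwise marked, and the notation is that of Section \ref{sec-11}, case (A).

Let $\omega(f)$ be the filtration of a modular form modulo $\ell$ on $\SL_2(\Z)$, and let $\Theta=q\frac d{dq}$. We use these facts from \cite[\S2]{Serre}. The filtration is congruent to the weight modulo $\ell-1$, and $\omega(f^\ell)=\ell\omega(f)$. Also $\omega(\Theta f)\le\omega(f)+\ell+1$, with equality exactly when $\ell\nmid\omega(f)$. Finally,
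\begin{align}\label{filt}
\omega(Uf)\le\ell+(\omega(f)-1)/\ell.
\end{align}
If $F\in\cM(0,0)$, then Lemma \ref{cusps}(2), applied to $F^*$, shows that $F\pm\ell UF^*$ has level one. The same argument applies to $u^nF$ for any integral form $F$, provided that $u^nF$ is of the first kind and $v^*(u^nF)\ge0$. So we may define $\omega(F)=\omega(\eta^NF)-N/2$, where $N$ is any large integer for which $\eta^NF$ has integral exponents.

\begin{lemma}\label{modl}
$(1)$ $A\,\cM(0,-k)\subset L$. \quad $(2)$ If $F\in L$, then $U^2(zF)\equiv0$.
\end{lemma}

\begin{proof}
(1) Let $F\in\ell\cM(0,-k)=\cM(1,1-k)$. Step 1 of Proposition \ref{stable} and \eqref{two} give $AF\in\cM(0,2-k)$. It suffices to prove $AF\equiv0$. We have $\omega(AF)\le w+(k-2)(\ell-1)<\ell w$. By \eqref{A1}, $AF\equiv H\pm G^\ell$ with $G=\ell^{k-1}F^*$. If $G\not\equiv0$, then $\omega(G)<w$ and $\omega(G)\equiv w\pmod h$, so $\omega(G)<0$. In either case $\omega(AF)\le w$. Since $AF$ has positive order, Lemma \ref{adm}(1) gives $AF\equiv0$.

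(2) Taking the logarithm of $\varepsilon$, we find
\[
z\equiv-\sum_{\ell\nmid n}\frac{\sigma_1(n)}nq^n\equiv\frac1{24}\Theta^{\ell-2}E_{\ell+1},
\]
so $\omega(z)\le\ell^2-1$. Apply \eqref{filt} to $\eta^{\ell^2}zF$. It shows that $\eta^\ell U(zF)$ has filtration at most $\frac52\ell+O(1)$, and hence at most $k+2(\ell-1)$. Thus $U(zF)\equiv G/u^3$, where $G$ is integral, of level one, of weight $w+3h$ and of positive order. Lemma \ref{adm}(2) gives $v(U(G/u^3))\ge k-3\ge1$.
\end{proof}

The first part of the next proof follows the theta-cycle argument of Kiming and Olsson \cite{KO} and Ahlgren and Boylan \cite{AB}.

\begin{lemma}\label{noram}
Fix $N$. For all large $\ell$, if $F$ is an $\ell$-integral form of level one, of weight $k-\frac12$ and of order $\ge-N$ with $UF\equiv0$, then $F\equiv0$.
\end{lemma}

\begin{proof}
Suppose $F\not\equiv0$. Put $f=\eta^{\ell^2}F$, of weight $\kappa=k+(\ell^2-1)/2$. Then $\Theta^{\ell-1}f\equiv f$. Every $\Theta^if$ has order at least $\ell^2/24-N$, so its filtration is at least $\ell^2/2-12N$. In particular $\omega(f)=\kappa$.

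The filtration first fails to rise by $\ell+1$ at step $i_1=(\ell+3)/2-k$. Hence
\[
\omega(\Theta^{i_1}f)=\kappa+4-2k+j(\ell-1)\quad\text{for some }0\le j\le i_1.
\]
It next becomes divisible by $\ell$ after $(\ell-7)/2+k+j$ further steps. If $j\ge1$, it therefore rises at each of the remaining $\ell-1-i_1$ steps, which is impossible. So $j=0$. Consequently there is an integral $F'\in\eta^{-1}M^!_{4-k}(\SL_2(\Z))$ of order $\ge-N$ such that the coefficients of $F$ and $F'$ satisfy
\[
c(n)\equiv\chi(n)n^{k-2}c'(n)\qquad(\ell\nmid n).
\]

Suppose this occurs for infinitely many $\ell$. Pass to a subsequence on which $\chi(n)$ is eventually constant for each $n$. The pairs $(F,F')$ come from a fixed lattice of finite rank. An integral linear system with no nonzero rational solution has a finite subsystem with no nonzero solution modulo any large prime. Hence there is a nonzero rational pair with $|c(n)|=|n^{k-2}c'(n)|$ for all $n$.

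These two forms have the same order $-n_1/24$, which is negative by Lemma \ref{adm}(1). Put $X=\pi\sqrt{nn_1}/6$. The circle method (see \cite{RZ}) gives constants $C,C'\ne0$ and $\delta>0$ such that, for $n\equiv-1\pmod{24}$,
\begin{align*}
c(n)&=Cn^{(2k-3)/4}I_{k-3/2}(X)\big(1+O(e^{-\delta X})\big),\\
c'(n)&=C'n^{(5-2k)/4}I_{k-5/2}(X)\big(1+O(e^{-\delta X})\big).
\end{align*}
So the quotient of the two Bessel functions is constant up to an exponentially small error. This is false, because it equals $1-(k-2)/X+O(X^{-2})$.
\end{proof}

\begin{lemma}\label{nonnil}
Put $\mathcal DG=U^2(zG)$. For large $\ell$, we have $\mathcal D^mU(E_k/\eta)\not\equiv0$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Let $W$ be the $\Z_\ell$-lattice of integral level one forms of weight $w+h$ and positive order. By \eqref{filt}, $U(E_k/\eta)$ is congruent to some $G_0\in W$. For $G\in W$, Lemma \ref{adm}(2) gives $\ell^2\mid U(G/u)$. So
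\[
UG=uU(\varepsilon G/u)\equiv\ell U(zG)\pmod{\ell^2}.
\]
Hence $\ell^{-1}T_{\ell^2}$ preserves $W$ and reduces to $\mathcal D$, where $T_{\ell^2}$ is the Hecke operator. Let $W_0$ be the direct summand of $W$ on which this operator is topologically nilpotent. We claim that the rank of $W_0$ is bounded independently of $\ell$.

By \cite[Theorem 1]{Yang}, the Hecke module $W$ corresponds, after twisting by $\left(\frac{12}{\cdot}\right)$, to an Atkin--Lehner eigenspace in $S_\kappa^{\mathrm{new}}(\Gamma_0(6))$, where $\kappa=\ell+2k-3$. The summand $W_0$ corresponds to newforms with $v(a_\ell)>1=\lfloor(\kappa-2)/(\ell-1)\rfloor$. By \cite{BLZ}, inertia at $\ell$ acts on their residual representations by $\omega_2^{\kappa-1}\oplus\omega_2^{\ell(\kappa-1)}$, where $\omega_2$ is a fundamental character of level two.

By Eichler--Shimura, it suffices to bound the total multiplicity of such eigensystems in $H^1(\Gamma_0(6),\Sym^{\kappa-2}\overline{\mathbb F}_\ell^2)$. Up to twists, the coefficient module has composition factors
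\[
\Sym^{2k-6},\qquad\Sym^{2k-4},\qquad\Sym^{\ell+3-2k}.
\]
The first two have bounded dimension. An eigensystem from the third is a twist of one of weight $\kappa'=\ell+5-2k$. By theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Ed}, it is either reducible at $\ell$, or inertia acts by a twist of $\omega_2^{\kappa'-1}\oplus\omega_2^{\ell(\kappa'-1)}$. Since $\kappa-1\not\equiv0,\pm(\kappa'-1)\pmod{\ell+1}$, the third factor contributes nothing. This proves the claim.

Suppose $\mathcal D^mG_0\equiv0$. Then $G_0\in W_0+\ell W$. Let $Q$ be the characteristic polynomial of $T_{25}$ on $W_0$. As $5^h\equiv\left(\frac\ell5\right)$, the operator $U$ intertwines the actions of $T_{25}$ in weights $w$ and $w+h$ modulo $\ell$. So $F=Q(T_{25})(E_k/\eta)$ satisfies $UF\equiv0$. Its order $-25^{\deg Q}/24$ is bounded, and its leading coefficient is a power of $5$. This contradicts Lemma \ref{noram}.
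\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $\widehat L^+$ be the closure of $\cM(0,-k)+\ell^{k-2}\cN$. With Lemma \ref{modl}(1) in place of Step 1, the proof of Proposition \ref{stable} shows that $\ell^{-S}U_s^2$ preserves $\widehat L^+$.

In \eqref{terms}, the terms with $2\le n\le k-1$ lie in $\cM(1,1-k)$, and those with $n\ge k$ lie in $\ell^{k-1}\cN$. Put
\[
\theta=\ell^{k-2-S},\qquad\sigma=s/\ell^t,\qquad D=\ell^{-1}(U_1^2-U^2).
\]
For $F\in L$ we then have $DF\in\cM(0,-2)$ and
\[
\ell^{-S}U_s^2F\equiv\theta AF+\sigma DF\pmod{\ell\widehat L^+}.
\]
Apply \eqref{PhiC} in the weights $2r$ and $k$. It shows that $\Phi\equiv F_0\pmod{\ell\widehat L^+}$, where $F_0$ is a unit multiple of $E_k/\eta$. Define $F_{m+1}=\theta AF_m+\sigma DF_m\in L$. Then $\ell^{-mS}U_s^{2m}\Phi\equiv F_m$. Thus $\nu_\ell(r,m)=mS$ whenever $X_m:=UF_m\not\equiv0$.

Lemma \ref{modl}(2) gives $DF_m\equiv U(zX_m)$, so $UDF_m\equiv\mathcal DX_m$. We have $\ell^{k-1}F_0^*\equiv0$, and \eqref{A2} gives $\ell^{k-1}F_{m+1}^*\equiv\pm\theta X_m$. By Lemma \ref{adm}(1), the form $H$ attached to $F_m$ in \eqref{A1} is congruent to $\pm F_0$ for $m=0$, and to $0$ for $m\ge1$. Therefore \eqref{A2} yields
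\[
X_1\equiv\sigma\mathcal DX_0\pm\theta X_0,\qquad X_{m+1}\equiv\sigma\mathcal DX_m\pm\theta^2X_{m-1}\quad(m\ge1).
\]
If $v(s)<k-3$, then $\theta\equiv0$ and $\sigma$ is a unit. So $X_m\equiv\sigma^m\mathcal D^mX_0\not\equiv0$ by Lemma \ref{nonnil}. If $v(s)>k-3$, then $\sigma\equiv0$ and $\theta=1$, so $X_m\equiv\pm X_0\not\equiv0$. If $v(s)=k-3$, then $\theta=1$ and the recurrence can be run backwards. Two consecutive $X_m$ therefore cannot both vanish, since $X_0\not\equiv0$.
\end{proof}

\end{document}
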